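# Fresh key or old news: a short proof of the secure multicast theorem for wiretap networks of type II

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Rouayheb and Soljanin showed that an acyclic network with $m$ edges, $t$ receivers and min-cut $n$ can multicast $n-\mu$ symbols in perfect secrecy against a wiretapper on any $\mu$ edges, over any finite field of size greater than $\binom{m-1}{\mu-1}+t$. We prove this by one short induction whose only outside ingredient is Menger's theorem. It uses no coset code, entropy calculation or rank criterion for secrecy. Instead, each new symbol is either masked by fresh key or computable from what the wiretapper already sees. The same proof shows that the term $t$ can be dropped when $\mu\ge2$.

## 1. Introduction

### The theorem

Let $G$ be a finite acyclic directed multigraph with $m$ edges, a source, and $t\ge1$ receivers at distinct other nodes. Suppose that every edge cut separating the source from a receiver has at least $n\ge1$ edges. Fix integers $k,\mu\ge0$ with $k+\mu\le n$, and put

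$$N=\binom{m-1}{\mu-1},\qquad\text{with } N=0 \text{ if } \mu=0 .$$

The source holds a uniformly random vector $X=(S,R)\in\mathbb F_q^k\times\mathbb F_q^{n-k}$. Here $S$ is the message and $R$ is a private key, shared with nobody. A *form* is a linear function of $X$ with values in $\mathbb F_q$.

The *inputs* of an edge are the edges entering its tail. A *linear network code* assigns to each edge $e$ a form $Z_e\in V_e$, where $V_e$ is

- the space of all forms, if $e$ leaves the source;
- the span of the forms on the inputs of $e$, otherwise.

For a set $W$ of edges, write $Z_W=(Z_e)_{e\in W}$. "Independent" means probabilistically independent unless we say "linearly".

**Theorem 1** ([1, Theorem 2], [2, Theorem 2]). *If $q\ge N+t$ is a prime power, there is a linear network code over $\mathbb F_q$ such that every receiver can recover $X$, and $Z_W$ is independent of $S$ for every set $W$ of at most $\mu$ edges.*

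The original paper [1] assumes $q>N+t$. We prove the slightly stronger journal version [2].

The secrecy conclusion says that the law of $Z_W$ given $S=s$ does not depend on $s$. It therefore holds for every message distribution. Section 3 shows that the coset code at the source can be prescribed in advance, as in [1], and also recovers the secrecy criterion [1, Theorem 1].

### Previous proofs

Cai and Yeung [3] first achieved the rate $n-\mu$, for $q\ge t$ and $q>\binom m\mu$. Feldman, Malkin, Servedio and Stein [4] simplified their method, which takes a multicast code and then chooses a linear precoder at the source. Guang and Yeung [5] replaced $\binom m\mu$ by the number of maximal equivalence classes of wiretap sets. Silva and Kschischang [6] gave a short construction from rank-metric codes that works on top of any linear multicast code.

None of these results implies Theorem 1. For $n$ parallel edges and $\mu=1$, the bounds of [3] and [5] ask for $q>n$, while Theorem 1 allows $q=2$. The construction of [6] needs a field extension of degree at least $n$, so it does not cover prime fields when $n\ge 2$.

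The only proof of the full theorem that I have found is the one in [1], repeated in [2]. It has three stages.

1. The message is encoded with an MDS coset code with parity-check matrix $H$.
2. An entropy calculation reduces secrecy to invertibility of the matrices $\left[\begin{smallmatrix}H\\ C_W\end{smallmatrix}\right]$, for those $W$ whose matrix $C_W$ of coding vectors has rank $\mu$.
3. These matrices are added to the invariants of the Linear Information Flow algorithm of Jaggi et al. [7], and the analysis of that algorithm is invoked.

### What is new

We use secrecy itself as the induction hypothesis. The induction step rests on one observation:

> If the code is secure so far, and a node holds no key that is fresh to a wiretapper with one tap to spare, then that wiretapper already knows everything the node knows.

This removes stages 1 and 2 and the wiretap matrices of stage 3. It also treats linearly dependent taps, and the case $k+\mu<n$, with no reduction. What remains is short enough to prove from scratch, including the ordinary multicast theorem ($\mu=0$). As a by-product, Theorem 3 improves the bound to $q\ge N+1$ for $\mu\ge2$. I have not found this secrecy argument or this bound in the literature.

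The frame of the induction is not new. Choosing forms edge by edge outside a list of subspaces goes back to Li, Yeung and Cai [8]. Following disjoint paths to each receiver is from [7]. Counting one constraint per set of $\mu-1$ edges is from [1]. Considering an observer who is given both the taps and the message is a standard device; see, for example, [9].

## 2. Proof of Theorem 1

We use two elementary facts.

**Fact A (one-time pad).** *A form $Z$ outside the span of a list $T$ of forms is uniform and independent of $T$.*

Indeed, some $x\in\mathbb F_q^n$ has $T(x)=0$ and $Z(x)=1$. Adding $cx$ to $X$ preserves its law, fixes $T$, and adds $c$ to $Z$.

**Fact B.** *A finite vector space $V$ over $\mathbb F_q$ is not a union of $q$ or fewer proper subspaces.*

Indeed, each has at most $|V|/q$ elements, and they all contain $0$.

**The induction.** By Menger's theorem, we can fix $n$ edge-disjoint paths from the source to each receiver. Order the edges so that each comes after its inputs, and assign forms in this order. The *tip* of a path is its last assigned edge, if it has one. We maintain two statements, both trivial at the start.

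- **(D)** For each receiver, the forms on the tips of its paths are linearly independent.
- **(S)** For each set $W$ of at most $\mu$ assigned edges, $Z_W$ is independent of $S$.

At the end, (D) gives each receiver $n$ linearly independent forms, and hence $X$. Statement (S) is then the required secrecy.

**Choosing the next form.** Let $e$ be the next edge. Write down the following lists of forms.

- For each receiver with a path through $e$, list the forms on the tips of its other paths.
- For each set $A$ of $\mu-1$ earlier edges, list $(S_1,\dots,S_k,Z_A)$. If there are fewer than $\mu-1$ earlier edges, take $A$ to be all of them. If $\mu=0$, omit these lists.

There are at most $t+N\le q$ lists $T$. Apply Fact B to those subspaces $V_e\cap\operatorname{span}T$ that are proper in $V_e$. It gives $Z_e\in V_e$ such that, for every list $T$,

$$Z_e\notin\operatorname{span}T\qquad\text{or}\qquad V_e\subseteq\operatorname{span}T. \tag{$*$}$$

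Each list has fewer than $n$ forms, so the second alternative never occurs when $e$ leaves the source.

**(D) is preserved.** Take a receiver with a path through $e$, and let $T$ be its list. If $e$ does not leave the source, the old tip of that path is an input of $e$. Its form lies in $V_e$ and, by (D), outside $\operatorname{span}T$. So wherever $e$ starts, $(*)$ gives $Z_e\notin\operatorname{span}T$, as required.

**(S) is preserved.** Every new set $W$ lies in one of the sets $A\cup\{e\}$. We know that $Z_A$ is independent of $S$, and must show the same for $(Z_A,Z_e)$. Apply $(*)$ to $T=(S,Z_A)$.

*Fresh key: $Z_e\notin\operatorname{span}T$.* By Fact A, $Z_e$ is independent of $(S,Z_A)$. Hence $(Z_A,Z_e)$ is independent of $S$.

*Old news: $V_e\subseteq\operatorname{span}T$.* Then $e$ does not leave the source, and each input $d$ of $e$ satisfies

$$Z_d=g(S)+h(Z_A)$$

for some linear functions $g$ and $h$. So $g(S)$ can be computed from $A\cup\{d\}$, a set of at most $\mu$ earlier edges. By (S), $g(S)$ is independent of $S$, which forces $g=0$. Thus every input form, and therefore $Z_e$, is a function of $Z_A$. Hence $(Z_A,Z_e)$ is independent of $S$. ∎

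## 3. The coset-coding formulation

The proof of Theorem 1 is complete. This section translates it into the language of [1].

**Any coset code can be prescribed.** Let $H$ be any $k\times n$ matrix of rank $k$. Extend it to an invertible matrix $B$ whose first $k$ rows are $H$, and put $Y=B^{-1}X$. Given $S=s$, the vector $Y$ is uniform on the coset $\{y:Hy=s\}$. This is the Ozarow–Wyner encoder used in [1].

Linear functions of $X$ are the same as linear functions of $Y$. So Theorem 1 gives a network code that multicasts $Y$ and keeps $HY$ secret. The matrix $H$ need not define an MDS code.

**The secrecy criterion.** Let $M=\operatorname{span}(S_1,\dots,S_k)$. In the coordinates $Y$, this is the row space of $H$. The next statement contains [1, Theorem 1], again without the MDS hypothesis.

**Proposition 2.** *In any linear network code, $Z_W$ is independent of $S$ if and only if $M\cap\operatorname{span}Z_W=0$. If $k\ge1$ and some receiver can recover $X$, then some set of $n-k+1$ edges leaks information about $S$.*

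*Proof.* If the intersection is zero, each $S_j$ lies outside the span of $Z_W,S_1,\dots,S_{j-1}$. Applying Fact A for $j=1,\dots,k$ shows that $S$ is independent of $Z_W$. Conversely, a nonzero form in the intersection is a nonconstant function of $S$ that can be computed from $Z_W$.

A receiver that recovers $X$ has $n$ incoming edges with linearly independent forms. Any $n-k+1$ of these forms span a space that meets the $k$-dimensional space $M$ nontrivially. ∎

**Why the second case is needed.** The step of the algorithm in [7] needs, for each matrix, an available vector that keeps that matrix invertible. For a receiver, the previous edge on the path supplies one. For a wiretap set there may be none. For example, the edges entering and leaving a node of in-degree one always carry linearly dependent forms.

The proofs in [1, 2] assume without loss of generality that the taps are linearly independent. A fully written version must also show that, when no available vector keeps the matrix invertible, every choice is harmless. The "old news" case proves exactly this.

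## 4. Dropping the number of receivers

**Theorem 3.** *If $k\ge1$ and $\mu\ge2$, the conclusion of Theorem 1 holds for every prime power $q\ge N+1$.*

*Proof.* The proof of Theorem 1 only needs $q$ to be at least the number of lists at each edge $e$. Suppose $e$ has $i$ earlier and $j$ later edges, so that $i+j=m-1$.

First let $i\ge\mu-1$. Paths through $e$ to different receivers end in different edges, none earlier than $e$. So there are at most $j+1$ receiver lists. By Pascal's rule, $\binom{x}{\mu-1}$ is strictly increasing on the integers $x\ge\mu-1$. The total number of lists is therefore at most

$$\binom{i}{\mu-1}+j+1\le\binom{i+j}{\mu-1}+1=N+1 .$$

If $i<\mu-1$, there are at most $t+1$ lists. We have $m\ge nt$ and $n\ge\mu+1\ge3$, so $t\le m-1$ and $1\le\mu-1\le m-2$. Hence $t\le m-1\le N$. ∎

For $\mu=2$, this bound is within one of a necessary condition. Take $n\ge3$ parallel edges from the source to one receiver, with $k=n-2$, so that $N=n-1$. In a code as in Theorem 1, the $n$ edge forms are linearly independent. Their key coefficient vectors in $\mathbb F_q^2$ must be pairwise linearly independent, since otherwise two edges would reveal a nonzero form in $S$. The plane $\mathbb F_q^2$ has $q+1$ lines through the origin. Thus $n\le q+1$, that is, $q\ge N$.

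## References

1. S. Y. El Rouayheb and E. Soljanin, On wiretap networks II, *Proc. IEEE ISIT*, 2007. arXiv:0807.0821.
2. S. El Rouayheb, E. Soljanin and A. Sprintson, Secure network coding for wiretap networks of type II, *IEEE Trans. Inf. Theory* 58 (2012), 1361–1371. Theorem numbers and statements refer to arXiv:0907.3493.
3. N. Cai and R. W. Yeung, Secure network coding on a wiretap network, *IEEE Trans. Inf. Theory* 57 (2011), 424–435. Preliminary version in *Proc. IEEE ISIT*, 2002.
4. J. Feldman, T. Malkin, R. A. Servedio and C. Stein, On the capacity of secure network coding, *Proc. 42nd Allerton Conference*, 2004.
5. X. Guang and R. W. Yeung, Alphabet size reduction for secure network coding: a graph theoretic approach. arXiv:1611.09104.
6. D. Silva and F. R. Kschischang, Universal secure network coding via rank-metric codes, *IEEE Trans. Inf. Theory* 57 (2011), 1124–1135. See also arXiv:0801.0061.
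7. S. Jaggi, P. Sanders, P. A. Chou, M. Effros, S. Egner, K. Jain and L. Tolhuizen, Polynomial time algorithms for multicast network code construction, *IEEE Trans. Inf. Theory* 51 (2005), 1973–1982.
8. S.-Y. R. Li, R. W. Yeung and N. Cai, Linear network coding, *IEEE Trans. Inf. Theory* 49 (2003), 371–381.
9. T. Cui, T. Ho and J. Kliewer, On secure network coding with nonuniform or restricted wiretap sets. arXiv:0911.0467.
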